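\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[textwidth=148mm,textheight=220mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Gabor frames of totally positive functions]
{Gabor Frames of Totally Positive Functions:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Dios Pont, Gr\"ochenig, Liehr, Shafkulovska, and Taylor showed that a
continuous, integrable, totally positive function generates a Gabor frame
over $\alpha\Z\times\beta\Z$ exactly when $\alpha\beta<1$. We give a short
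proof of this theorem by counting sign changes and applying Cramer's rule.
It suffices to bound the pre-Gramian from below on alternating vectors, and
this is done by testing against a damped cosine. The argument needs no
Fredholm theory, limit operators, spectral invariance, or prior knowledge of
the zeros of the Zak transform.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Gabor frames}
Write $M_\xi T_xg(t)=e^{2\pi i\xi t}g(t-x)$. For $g\in L^2(\R)$ and
$\alpha,\beta>0$, the family
\[
\cG(g,\alpha,\beta)=\{M_{\beta l}T_{\alpha k}g: k,l\in\Z\}
\]
is a \emph{Gabor frame} if, for some $A,B>0$,
\[
A\norm f^2\le\sum_{k,l\in\Z}|\langle f,M_{\beta l}T_{\alpha k}g\rangle|^2
\le B\norm f^2,\qquad f\in L^2(\R).
\]
The pairs $(\alpha,\beta)$ with this property form the \emph{frame set}
$\mathcal F(g)$. If $g$ is continuous and
$\sum_k\max_{[k,k+1]}|g|<\infty$, then
\begin{equation}\label{eq:density}
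(\alpha,\beta)\in\mathcal F(g)\quad\Longrightarrow\quad\alpha\beta<1
\end{equation}
by the density theorem and the amalgam Balian--Low theorem
\cite[Sections~7.5 and~8.4]{Gr01}.

\subsection{Totally positive functions}
A non-constant function $g:\R\to\R$ is \emph{totally positive} if
\[
\det\big(g(x_j-y_k)\big)_{j,k=1}^n\ge0
\]
whenever $n\ge1$, $x_1<\dots<x_n$, and $y_1<\dots<y_n$. The Gaussian, the
hyperbolic secant, and $e^{-|t|}$ are examples. For background see
\cite{Karlin,Pinkus}.

\subsection{Main result}
We give a new proof of the following theorem of de Dios Pont, Gr\"ochenig,
Liehr, Shafkulovska, and Taylor \cite[Thm.~1.1]{DGLST}.

\begin{theorem}\label{thm:main}
Let $g\in L^1(\R)$ be continuous and totally positive, and let
$\alpha,\beta>0$. Then $\cG(g,\alpha,\beta)$ is a frame for $L^2(\R)$ if and
only if $\alpha\beta<1$.
\end{theorem}

\subsection{Previous work}
The Gaussian case is due to Lyubarskii and to Seip and Wallst\'en
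\cite{Lyub,Seip,SW}. Exponential windows and the hyperbolic secant followed
in \cite{Janssen,JS}. Gr\"ochenig and St\"ockler \cite{GS} recognized total
positivity as the common feature and treated the functions of finite type.
A Gaussian factor was allowed in \cite{GRS}.

Gr\"ochenig \cite{Gr23} proved Theorem~\ref{thm:main} for rational
$\alpha\beta$. He selects a square submatrix of the pre-Gramian and shows
that it is invertible. This uses the uniqueness of the zero of the Zak
transform \cite{KS,Kloos,VU}, the surjectivity theorem of de Boor,
Friedland, and Pinkus \cite{BFP}, and spectral invariance. The paper
\cite{DGLST} keeps these three ingredients and obtains injectivity for all
$\alpha\beta<1$ from Fredholm theory, combined with either limit operators
or the stability of the index. We know of no other proof of the full theorem.

\subsection{Proof technique}
After a dilation, $\beta=1$ and $0<\alpha<1$. We need a lower bound,
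uniform in $x$, for the pre-Gramian
$P_g(x)=(g(x+\alpha j-k))_{j,k\in\Z}$. We keep all of its rows, so no
submatrix has to be selected or inverted. There are three steps.

\begin{enumerate}[(1)]
\item Counting sign changes shows that the periodic curve
\[
H(t)=\sum_{j\in\Z}g(t+\alpha j)e^{-i\pi(t+\alpha j)}
\]
lies in an open half-plane bounded by a line through $0$.
\item By Cramer's rule, the norm $\norm{P_g(x)c}$ on unit vectors supported
in a finite interval is smallest at a vector with alternating signs.
\item By (1), there is a function $h(t)=e^{-\varepsilon|t|}\cos(\pi t+\theta)$
for which $P_h(x)^{T}P_g(x)$ has a checkerboard sign pattern and a diagonal
bounded away from $0$. Such a matrix is bounded below on alternating
vectors, because no cancellation occurs.
\end{enumerate}

Beyond \eqref{eq:density} and textbook analysis, we quote only the three
classical facts in Theorem~\ref{thm:classical}.

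Several ideas come from earlier work. Step~(2) is the Gantmacher--Krein
argument \cite{GK}. Testing totally positive matrices on alternating vectors
is the theme of \cite{BFP}, and it was brought to Gabor frames in
\cite{Gr23}. Kloos and St\"ockler \cite{KS} used sign changes to exclude
zeros of Zak transforms. A relative of (1) for B-splines, the monotonicity
of the argument of the Zak transform, is proved in \cite{HL}. The weight in
(3) is a standard device in the study of inverse matrices \cite{Jaffard},
and it is applied to totally positive collocation matrices in \cite{KW}.
What appears to be new is the half-plane property (1) and its use, through
(2) and (3), to obtain the lower frame bound directly.

\subsection{Outline}
Section~\ref{sec:prelim} states the classical facts and reduces the theorem
to an estimate for the pre-Gramian. Section~\ref{sec:zak} proves the
half-plane property. Section~\ref{sec:proof} carries out steps (2) and (3)
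and completes the proof.

\section{Totally positive functions and pre-Gramians}\label{sec:prelim}

This section contains the standard material on which the proof rests.

\subsection{Three classical facts}
For a finite or infinite real sequence $u$, let $S(u)$ be its number of sign
changes, with zero terms ignored. Thus $S(u)$ is the supremum of all $r\ge0$
for which there are indices $k_0<\dots<k_r$ with $u_{k_{i-1}}u_{k_i}<0$ for
$1\le i\le r$.

\begin{theorem}[Schoenberg]\label{thm:classical}
Let $g\in L^1(\R)$ be continuous and totally positive.
\begin{enumerate}[(i)]
\item There are $C,a>0$ such that $0\le g(t)\le Ce^{-a|t|}$ for all $t$.
\item The function $g$ is strictly positive on some half-line.
\item Let $\alpha>0$, let $u$ be a finitely supported real sequence, and put
$f(y)=\sum_ju_jg(y-\alpha j)$. Then $S(f(y_0),\dots,f(y_r))\le S(u)$
whenever $y_0<\dots<y_r$.
\end{enumerate}
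\end{theorem}

Part (i) is \cite[Lemma~2]{Sch51}. Part (iii) is the variation diminishing
property $S(Mu)\le S(u)$ of finite matrices $M$ with nonnegative minors
\cite{Sch30}, \cite[Ch.~3]{Pinkus}. Part (ii) can be read off from the
representation theorem of \cite{Sch51}: up to a positive factor and shifts,
$g$ is a finite or infinite convolution of one-sided exponential densities
and at most one Gaussian density. Splitting off one of these densities,
$\varphi$ say, gives $g=\varphi*\mu$ with a nonzero finite positive measure
$\mu$. If $\mu([-R,R])>0$, then
$g(t)\ge\mu([-R,R])\inf_{|y|\le R}\varphi(t-y)$ almost everywhere, and the
right-hand side is continuous and positive on a half-line.

\subsection{The pre-Gramian}
Fix $\alpha>0$. Let $\phi:\R\to\R$ be continuous with
$|\phi(t)|\le Ce^{-a|t|}$, and define
\[
P_\phi(x)=\big(\phi(x+\alpha j-k)\big)_{j,k\in\Z},\qquad x\in\R.
\]
Comparison with two geometric series gives
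\begin{equation}\label{eq:geometric}
\sum_{j\in\Z}e^{-a|t+\alpha j|}\le\frac{2}{1-e^{-a\alpha}},\qquad t\in\R.
\end{equation}
This bounds the column sums of $|P_\phi(x)|$, and the case $\alpha=1$ bounds
the row sums. By Schur's test,
\begin{equation}\label{eq:schur}
\norm{P_\phi(x)}_{\ell^2\to\ell^2}^2\le
B_\phi:=\frac{4C^2}{(1-e^{-a\alpha})(1-e^{-a})},\qquad x\in\R.
\end{equation}
From now on, norms of sequences are $\ell^2$-norms. The next statement is
the easy half of a well-known criterion \cite{RS}.

\begin{proposition}\label{prop:fiber}
Let $g:\R\to\R$ be continuous with exponential decay. Suppose that there is
an $A>0$ such that
\begin{equation}\label{eq:lower}
\norm{P_g(x)c}^2\ge A\norm c^2
\end{equation}
for all $x\in\R$ and all finitely supported real sequences $c$. Then
$\cG(g,\alpha,1)$ is a frame with bounds $A$ and $B_g$.
\end{proposition}

\begin{proof}
Since $P_g(x)$ is real, \eqref{eq:lower} also holds for complex $c$. Let $f$
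be continuous with compact support, and put $c(x)=(f(x-k))_{k\in\Z}$. Then
\[
\langle f,M_lT_{-\alpha j}g\rangle
=\int_0^1\big(P_g(x)c(x)\big)_j\,e^{-2\pi ilx}\,dx ,
\]
so Parseval's identity gives
\[
\sum_{j,l\in\Z}|\langle f,M_lT_{-\alpha j}g\rangle|^2
=\int_0^1\norm{P_g(x)c(x)}^2\,dx .
\]
As $\int_0^1\norm{c(x)}^2dx=\norm f^2$, the frame inequalities for $f$ follow
from \eqref{eq:schur} and \eqref{eq:lower}. They extend to $L^2(\R)$ by
density.
\end{proof}

\section{Sign changes and the Zak transform}\label{sec:zak}

We first show that a convolution which diminishes variation cannot
annihilate a frequency in $(0,\pi)$. We then apply this to sequences built
from samples of $g$.

\subsection{Variation diminishing sequences}
A small perturbation of $\cos\omega j$ changes sign at the rate $\omega/\pi$.

\begin{lemma}\label{lem:count}
Let $0<\omega<\pi$ and $0<\delta<1$ satisfy
$2\arcsin\delta<\min(\omega,\pi-\omega)$. If $u=(u_p,\dots,u_{p+n})$ is real
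and $|u_j-\cos\omega j|\le\delta$ for all $j$, then
$|S(u)-\omega n/\pi|\le2$.
\end{lemma}

\begin{proof}
The number $u_j+i\sin\omega j$ is within distance $\delta$ of
$e^{i\omega j}$. It therefore equals $r_je^{i\varphi_j}$ with $r_j>0$ and
$|\varphi_j-\omega j|\le\arcsin\delta$. Thus $u_j=r_j\cos\varphi_j$ and
$0<\varphi_{j+1}-\varphi_j<\pi$. It follows that $S(u)$ is the number of
zeros of the cosine in the open interval $(\varphi_p,\varphi_{p+n})$. The
length of this interval differs from $\omega n$ by less than $\pi$.
\end{proof}

For a summable sequence $q$, write $\hat q(\omega)=\sum_jq_je^{-i\omega j}$
and $(q*u)_k=\sum_jq_{k-j}u_j$. The next proposition is known: it is a small
part of Edrei's description of totally positive sequences \cite{Edrei}; see
also \cite{Karlin}. We prove it directly.

\begin{proposition}\label{prop:nozero}
Let $q\ne0$ be a real sequence on $\Z$ with exponential decay. Suppose that
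$S(q*v)\le S(v)$ for every finitely supported real $v$. Then
$\hat q(\omega)\ne0$ for $0<\omega<\pi$.
\end{proposition}

\begin{proof}
Assume that $\hat q(\omega)=0$. Since $\hat q$ is real analytic and not
identically zero, there is a $\tau\in(\omega,\pi)$ with
$\hat q(\tau)=\rho e^{i\psi}$ and $\rho>0$. Choose $\delta\in(0,1)$ so small
that Lemma~\ref{lem:count} applies to both $\omega$ and $\tau$, and set
\[
u_j=\cos\omega j+\delta\cos(\tau j-\psi).
\]
Convolution with $q$ removes the first term and leaves the faster
oscillation:
\[
(q*u)_k=\delta\rho\cos\tau k .
\]
Fix $L\in\mathbb N$ with $2\sum_{|j|>L}|q_j|\le\delta^2\rho$. For
$n\in\mathbb N$, let $v$ agree with $u$ on $[-L,n+L]$ and vanish elsewhere.
Since $|u_j|\le2$, we have $|(q*v)_k-(q*u)_k|\le\delta^2\rho$ for
$0\le k\le n$, that is,
\[
\Big|\frac{(q*v)_k}{\delta\rho}-\cos\tau k\Big|\le\delta,\qquad0\le k\le n.
\]
Two applications of Lemma~\ref{lem:count} give
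\[
\frac{\tau n}{\pi}-2\le S(q*v)\le S(v)\le\frac{\omega(n+2L)}{\pi}+2 .
\]
This fails for large $n$, because $\tau>\omega$.
\end{proof}

\subsection{The half-plane property}
The following proposition is the only place where $\alpha<1$ is used.

\begin{proposition}\label{prop:halfplane}
Let $g\in L^1(\R)$ be continuous and totally positive, and let $0<\alpha<1$.
Then there are $\theta\in\R$ and $\eta>0$ such that
\begin{equation}\label{eq:halfplane}
\sum_{j\in\Z}g(t+\alpha j)\cos\big(\pi(t+\alpha j)+\theta\big)\ge2\eta,
\qquad t\in\R.
\end{equation}
\end{proposition}

\begin{proof}
Put $\omega=\pi\alpha\in(0,\pi)$ and
\[
Z(t)=\sum_{j\in\Z}g(t+\alpha j)e^{-i\omega j},\qquad H(t)=e^{-i\pi t}Z(t).
\]
Here $Z$ is the Zak transform of $g$ with step $\alpha$ at frequency $1/2$.
It is continuous by Theorem~\ref{thm:classical}(i), and
$Z(t+\alpha)=e^{i\omega}Z(t)$. Hence $H$ is continuous and
$\alpha$-periodic. We claim that
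\begin{equation}\label{eq:antipodal}
H(s)+\lambda H(t)\ne0\qquad\text{for all }s,t\in\R\text{ and }\lambda\ge0 .
\end{equation}

\textbf{Step 1. Reduction to a sequence.}
By periodicity we may assume that $t\le s\le t+\alpha$. Then
$0\le\pi(s-t)\le\omega<\pi$, so $\lambda e^{i\pi(s-t)}$ lies in the convex
cone spanned by $1$ and $e^{i\omega}$. Write
$\lambda e^{i\pi(s-t)}=\mu+\nu e^{i\omega}$ with $\mu,\nu\ge0$. Then
\begin{equation}\label{eq:symbol}
e^{i\pi s}\big(H(s)+\lambda H(t)\big)
=\mu Z(t)+Z(s)+\nu Z(t+\alpha)=\hat q(\omega),
\end{equation}
where
\[
q_j=\mu\,g(t+\alpha j)+g(s+\alpha j)+\nu\,g(t+\alpha(j+1)).
\]
By Theorem~\ref{thm:classical}(i) and (ii), the sequence $q$ decays
exponentially and is not zero.

\textbf{Step 2. The sequence $q$ diminishes variation.}
Let $v$ be real and finitely supported, and put
$f(y)=\sum_jv_jg(y-\alpha j)$. Then
\[
(q*v)_k=\mu f(t+\alpha k)+f(s+\alpha k)+\nu f(t+\alpha(k+1)).
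\]
Suppose that $q*v$ takes nonzero values of alternating sign at
$k_0<\dots<k_r$. Since the weights $\mu,1,\nu$ are nonnegative, there are
points
\[
y_i\in[t+\alpha k_i,\ t+\alpha(k_i+1)]
\]
at which $f$ has the same strict sign as $(q*v)_{k_i}$. These points satisfy
$y_{i-1}\le y_i$, and equality is impossible because $f(y_{i-1})f(y_i)<0$.
Theorem~\ref{thm:classical}(iii) gives $r\le S(v)$. Thus $S(q*v)\le S(v)$.
Proposition~\ref{prop:nozero} and \eqref{eq:symbol} now prove
\eqref{eq:antipodal}.

\textbf{Step 3. Choice of the half-plane.}
By \eqref{eq:antipodal}, the function $H$ has no zeros, and the range of
$H/|H|$ contains no pair of antipodal points. This range is a compact
connected subset of the unit circle, so it is a closed arc of length less
than $\pi$. If $e^{i\theta}$ is the midpoint of the arc, then
$\operatorname{Re}(e^{-i\theta}H(t))>0$ for all $t$. This continuous periodic
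function is the left-hand side of \eqref{eq:halfplane}, and we let $2\eta$
be its minimum.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Call a real vector $c$ \emph{alternating} if the numbers $(-1)^kc_k$ are all
nonnegative or all nonpositive. The first lemma reduces \eqref{eq:lower} to
such vectors.

\begin{lemma}\label{lem:alternating}
Let $P$ be a real matrix with rows indexed by $\Z$ and with $n$ columns, each
in $\ell^2(\Z)$. If all minors of $P$ are nonnegative, then the minimum of
$\norm{Pc}$ over unit vectors $c\in\R^n$ is attained at an alternating vector.
\end{lemma}

\begin{proof}
Put $Q=P^TP$, so that $\norm{Pc}^2=\langle Qc,c\rangle$. All minors of $Q$
are nonnegative: apply the Cauchy--Binet formula to the rows $|j|\le J$ of
$P$ and let $J\to\infty$. Let $Q_m$ be the leading $m\times m$ block of $Q$.
The entries of its adjugate are signed minors, so
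\begin{equation}\label{eq:adjugate}
(-1)^{k+l}(\adj Q_m)_{kl}\ge0 .
\end{equation}

Suppose that $Q$ is invertible. Then $\det Q>0$, and $Q^{-1}$ has the sign
pattern \eqref{eq:adjugate}. Hence $\langle Q^{-1}c,c\rangle$ does not
decrease when each $c_k$ is replaced by $(-1)^k|c_k|$, and its maximum on the
unit sphere is attained at an alternating vector. This vector is an
eigenvector for the largest eigenvalue of $Q^{-1}$, hence for the smallest
eigenvalue of $Q$.

Suppose that $Q$ is singular, and let $m$ be minimal with $\det Q_m=0$. The
last column $c$ of $\adj Q_m$ satisfies $Q_mc=0$ and is alternating by
\eqref{eq:adjugate}. Its last entry is $\det Q_{m-1}\ne0$, where
$\det Q_0=1$. Extending $c$ by zeros and normalizing gives an alternating
unit vector with $\langle Qc,c\rangle=0$.
\end{proof}

The second lemma turns the half-plane property into a sign pattern.

\begin{lemma}\label{lem:checkerboard}
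Let $g,\alpha,\theta,\eta$ be as in Proposition~\ref{prop:halfplane}. There
is an $\varepsilon>0$ such that, with
\[
h(t)=e^{-\varepsilon|t|}\cos(\pi t+\theta),\qquad K(x)=P_h(x)^TP_g(x),
\]
one has
\[
(-1)^{k-m}K(x)_{mk}\ge\eta\,e^{-\varepsilon|k-m|},
\qquad x\in\R,\quad k,m\in\Z.
\]
\end{lemma}

\begin{proof}
For $0<\varepsilon\le a/2$, convexity of the exponential and
Theorem~\ref{thm:classical}(i) give
$g(y)(e^{\varepsilon|y|}-1)\le\frac{2\varepsilon}{a}Ce^{-a|y|/2}$. By
\eqref{eq:geometric} we can therefore fix $\varepsilon>0$ such that
\begin{equation}\label{eq:epsilon}
\sum_{j\in\Z}g(t+\alpha j)\big(e^{\varepsilon|t+\alpha j|}-1\big)\le\eta,
\qquad t\in\R.
\end{equation}
Write $n=k-m$ and $t_j=x-k+\alpha j$. Then $K(x)_{mk}=\sum_jh(t_j+n)g(t_j)$,
and so
\[
(-1)^ne^{\varepsilon|n|}K(x)_{mk}
=\sum_{j\in\Z}g(t_j)\cos(\pi t_j+\theta)\,e^{\varepsilon(|n|-|t_j+n|)} .
\]
Since $\big||n|-|t_j+n|\big|\le|t_j|$, the last exponential differs from $1$
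by at most $e^{\varepsilon|t_j|}-1$. By \eqref{eq:halfplane} and
\eqref{eq:epsilon} with $t=x-k$, the sum is at least $2\eta-\eta=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition $\alpha\beta<1$ is necessary by \eqref{eq:density} and
Theorem~\ref{thm:classical}(i).

For sufficiency, note that the unitary map
$f\mapsto\beta^{-1/2}f(\cdot/\beta)$ preserves total positivity and carries
$\cG(g,\alpha,\beta)$ to a Gabor system with parameters $(\alpha\beta,1)$.
We may thus assume that $\beta=1$ and $0<\alpha<1$. Take $\eta$, $h$, and
$K(x)$ from Lemma~\ref{lem:checkerboard}, and fix $x\in\R$.

Let $c$ be finitely supported and alternating. By
Lemma~\ref{lem:checkerboard}, the nonzero terms of $\sum_kK(x)_{mk}c_k$ all
have the same sign. Hence
\[
|(K(x)c)_m|\ge K(x)_{mm}|c_m|\ge\eta|c_m|,\qquad m\in\Z .
\]
Together with \eqref{eq:schur} for $h$, this gives
\begin{equation}\label{eq:final}
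\eta^2\norm c^2\le\norm{P_h(x)^TP_g(x)c}^2\le B_h\norm{P_g(x)c}^2 .
\end{equation}
All minors of $P_g(x)$ are nonnegative, because $g$ is totally positive.
Lemma~\ref{lem:alternating}, applied to the columns $|k|\le N$, shows that
$\eta^2\norm c^2\le B_h\norm{P_g(x)c}^2$ holds for every real $c$ supported
in $[-N,N]$. Neither $\eta$ nor $B_h$ depends on $N$ or $x$. Thus
\eqref{eq:lower} holds with $A=\eta^2/B_h$, and $\cG(g,\alpha,1)$ is a frame
by Proposition~\ref{prop:fiber}.
\end{proof}

\begin{remark}
(i) The proof gives the lower frame bound
\[
A=\tfrac14\eta^2(1-e^{-\varepsilon})(1-e^{-\alpha\varepsilon})
\]
for $\cG(g,\alpha,1)$, with $\eta$ and $\varepsilon$ from
\eqref{eq:halfplane} and \eqref{eq:epsilon}.

(ii) The paper \cite{DGLST} also proves a Kadets-type theorem on complete
interpolating sets. That result is not needed above, and we do not reprove it.
\end{remark}

\end{document}
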